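\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bX}{\mathrm{X}}
\newcommand{\filt}{\mathscr{F}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Hlo}{\underline{H}}
\newcommand{\Hup}{\overline{H}}

\begin{document}
\title[Nonlinear SHE in $d=2$ up to the critical coupling]{Gaussian fluctuations of the two-dimensional nonlinear stochastic heat equation up to the critical coupling}
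\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a stochastic heat equation in two space dimensions whose noise is white in time, correlated in space at scale $\eps$, and of strength $\beta\sigma(u)/\sqrt{\log\eps^{-1}}$. We prove an Edwards--Wilkinson limit, its functional version, and uniform bounds on all moments, under the condition $\beta\limsup_{u\to\infty}\sigma(u)/u<\sqrt{2\pi}$. Nothing is assumed about the Lipschitz constant of $\sigma$ or about the regularity of the associated forward-backward SDE. In particular, a sublinear $\sigma$ is subcritical for every $\beta$. We also identify a value $\beta_c(\sigma)$ above which the functional limit theorem fails. It is the exact threshold whenever $\sigma(u)/u$ has a limit, and whenever $\sigma$ is Lipschitz and grows at least linearly.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}
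We study the nonlinear stochastic heat equation (SHE) on $[0,\infty)\times\R^2$,
\begin{equation}\label{eq:she}
\partial_tu^\eps=\frac12\Delta u^\eps+\frac{\beta}{\sqrt{\log\eps^{-1}}}\,\sigma(u^\eps)\,\dd W_{\phi^\eps},\qquad u^\eps(0,\cdot)=u_0,
\end{equation}
with $\beta>0$. The noise is $\dd W_{\phi^\eps}=\phi^\eps*\dd W$, where $\dd W$ is a space-time white noise for a filtration $(\filt_t)$, $\phi\in C_c^\infty(\R^2)$ is nonnegative with integral one, and $\phi^\eps=\eps^{-2}\phi(\cdot/\eps)$. Its spatial covariance is $R^\eps=\eps^{-2}R(\cdot/\eps)$, with $R(x)=\int\phi(x+y)\phi(y)\,\dd y$.

Throughout, $I=(0,\omega)$ with $0<\omega\le\infty$. The function $\sigma$ is continuous on $\bar I$, positive on $I$, zero at the finite endpoints of $I$, and of at most linear growth. The initial condition $u_0:\R^2\to\bar I$ is deterministic, bounded and uniformly continuous. Let $G_t(x)=(2\pi t)^{-1}e^{-|x|^2/2t}$ and $\bar u(t,\cdot)=G_t*u_0$. A \emph{solution} of \eqref{eq:she} is a predictable field with values in $\bar I$, with $\sup_{t\le T,x}\E|u^\eps(t,x)|^p<\infty$ for each fixed $\eps,p,T$, such that
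\begin{equation}\label{eq:mild}
u^\eps(t,x)=\bar u(t,x)+\frac{\beta}{\sqrt{\log\eps^{-1}}}\int_0^t\!\int_{\R^2}G_{t-s}(x-y)\sigma(u^\eps(s,y))\,\dd W_{\phi^\eps}(s,y).
\end{equation}
For Lipschitz $\sigma$ there is exactly one solution, which stays in $\bar I$ by the comparison principle \cite{CH}. For other $\sigma$ our results apply to every solution. The setting of \cite{Tao}, where $\sigma$ is Lipschitz on $[0,\infty)$, $\sigma(0)=0<\sigma(1)$ and $u_0=1$, is included: restrict $\sigma$ to the component of $\{\sigma>0\}$ containing $1$, and translate.

The limit is described by the \emph{decoupling flow} of \cite{DGu,DGa},
\begin{equation}\label{eq:flow}
\partial_qH=\tfrac12H\,\partial_b^2H,\qquad H(0,b)=\sigma^2(b),\qquad b\in I.
\end{equation}
A \emph{positive solution on $[0,Q]$} is a positive continuous function on $[0,Q]\times I$ that solves \eqref{eq:flow} classically for $q>0$. No boundary or growth condition is imposed. Let $Q_c$ be the supremum of the $Q$ for which one exists, and put
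\[
\beta_c=\sqrt{2\pi Q_c},\qquad \lambda_-=\liminf_{u\to\infty}\frac{\sigma(u)}u,\qquad\lambda_+=\limsup_{u\to\infty}\frac{\sigma(u)}u,
\]
with $\lambda_\pm=0$ if $\omega<\infty$. Proposition~\ref{pr:flow} shows that
\begin{equation}\label{eq:betac}
\sqrt{2\pi}/\lambda_+\le\beta_c\le\sqrt{2\pi}/\lambda_-,
\end{equation}
and that there is a smallest positive solution on $[0,Q_c)$. We denote it by $H$, and set $H=0$ at the finite endpoints of $I$. For a Schwartz function $g$, let
\[
\bX^{\eps,t}(g)=\sqrt{\log\eps^{-1}}\int_{\R^2}[u^\eps(t,x)-\bar u(t,x)]g(x)\,\dd x .
\]

\begin{theorem}\label{thm:main}
Assume one of the following:
\begin{enumerate}
\item[(i)] $\beta\lambda_+<\sqrt{2\pi}$;
\item[(ii)] $\sigma$ is Lipschitz, $\lambda_->0$, and $\beta<\beta_c$.
\end{enumerate}
Then for every $T>0$ and every Schwartz function $g$, the variable $\bX^{\eps,T}(g)$ converges in law, as $\eps\to0$, to $\bX^T(g)=\int U(T,x)g(x)\,\dd x$, where $U$ solves the Edwards--Wilkinson equation
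\begin{equation}\label{eq:EW}
\partial_tU=\frac12\Delta U+\beta\sqrt{H\big(\tfrac{\beta^2}{2\pi},\bar u(t,x)\big)}\,\dd W,\qquad U(0,\cdot)=0.
\end{equation}
Moreover, for every $p<\infty$,
\begin{equation}\label{eq:moments}
\limsup_{\eps\to0}\ \sup_{t\le T,\,x\in\R^2}\E|u^\eps(t,x)|^p<\infty.
\end{equation}
\end{theorem}

The convergence also holds for the whole process.

\begin{theorem}\label{thm:functional}
Under the same assumptions, $(\bX^{\eps,t}(g))_{t\in[0,T]}$ converges in law in $C([0,T])$ to $(\bX^t(g))_{t\in[0,T]}$, jointly for any finite family of Schwartz functions.
\end{theorem}

The range of $\beta$ cannot be pushed beyond $\beta_c$.

\begin{theorem}\label{thm:super}
Let $\beta>\beta_c$, $u_0\not\equiv0$ and $T>0$. For $g_0(x)=\exp(-\frac12\sqrt{1+|x|^2})$,
\[
\sup_{t\le T}\big(|\bX^{\eps,t}(g_0)|+|\bX^{\eps,t}(\Delta g_0)|\big)\to\infty\quad\text{in probability as }\eps\to0.
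\]
If $\sigma$ is Lipschitz and $u_0$ is constant, then also $\mathrm{Var}\,\bX^{\eps,T}(g)\to\infty$ for every Schwartz function $g\ne0$.
\end{theorem}

Thus $\beta_c$ is the exact threshold in two cases. If $\sigma(u)/u\to\lambda\in[0,\infty)$, it equals $\sqrt{2\pi}/\lambda$, whatever $\sigma$ does on bounded sets. If $\sigma$ is Lipschitz and $\lambda_->0$, it is given by the lifetime of \eqref{eq:flow}, and it can be strictly larger than $\sqrt{2\pi}/\lambda_+$ (Remark~\ref{re:periodic}).

\subsection{Context}
For $\sigma(u)=u$ we have $H=b^2/(1-q)$ and $\beta_c=\sqrt{2\pi}$. In this case Caravenna, Sun and Zygouras \cite{CSZ17} found the phase transition and proved the Edwards--Wilkinson limit below it. General initial data are treated in \cite{NN}. For the corresponding directed polymer, the bound on all moments is due to Lygkonis and Zygouras \cite{LZ}; see also \cite{CZ}.

Dunlap and Gu \cite{DGu} introduced the nonlinear problem. For $\beta\,\mathrm{Lip}(\sigma)<\sqrt{2\pi}$ they described the pointwise limit of $u^\eps$ by a forward-backward SDE, whose decoupling function solves \eqref{eq:flow}. Tao \cite{Tao} proved the Edwards--Wilkinson limit and its functional version for $\beta\,\mathrm{Lip}(\sigma)<\sqrt{2\pi}/(2\sqrt6)$, by the Malliavin--Stein method. Noise with critical long-range correlations is studied in \cite{CD}.

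The strongest earlier result that we know is due to Dunlap and Graham \cite{DGc}, and rests on their renormalization analysis \cite{DGa}. In our normalization, they prove the Edwards--Wilkinson limit for Lipschitz $\sigma$ under two hypotheses:
\begin{enumerate}
\item[(a)] $\beta\lambda_+<\sqrt{2\pi}$;
\item[(b)] the square root of the decoupling function stays uniformly Lipschitz in $b$ up to some time larger than $\beta^2/2\pi$.
\end{enumerate}
They observe in \cite{DGa} that their results point to the growth of $\sigma$, rather than its regularity, as the cause of the transition. Theorem~\ref{thm:main} confirms this for \eqref{eq:she}. Part (i) removes (b) and the Lipschitz assumption, and part (ii) replaces (a) by the sharp condition. The work \cite{DGc} also treats systems and the joint law with the driving noise, which we do not consider.

Our proof never compares two solutions of the SHE, which is where Lipschitz bounds enter \cite{DGu,DGa}. We work with one solution and with pathwise space-time averages of its noise intensity, at finitely many scales $\eps^{2(1-j/n)}$. These averages obey an approximate implicit scheme for \eqref{eq:flow}, so they can be compared with smooth sub- and supersolutions. The errors are small relative to the moments of $u^\eps$, and this lets the moment bound close.

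Several ingredients are borrowed. The martingale on an exponential time scale comes from \cite{DGu}. The view of $H$ as an effective noise intensity at intermediate scales comes from \cite{DGa}. The reduction to a law of large numbers for the quadratic variation follows \cite{DGc}. The comparison argument is in the spirit of the four-step scheme \cite{MPY} and of the theory of monotone schemes \cite{BS}.

\subsubsection{The range of $\beta$}
Hypothesis (b) is a real restriction. It can be destroyed by adding a compactly supported bump to $\sigma^2(u)=u^2$, as shown in \cite{DGb}. It also fails whenever $\beta\sigma'(0)\ge\sqrt{2\pi}$ (Remark~\ref{re:rootlip}). For example, for $\sigma(u)=u/(1+u)$, or for $\sigma(u)=u(1-u)$ on $[0,1]$, it forces $\beta<\sqrt{2\pi}$, while Theorem~\ref{thm:main} allows every $\beta$. The coefficients $\sqrt u$ and $\sqrt{u(1-u)}$ are also covered for every $\beta$, with $H=b$ and $H=b(1-b)/(1+q)$.

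Two cases are not settled here. We say nothing about $\beta=\beta_c$, where the linear equation leads to the critical stochastic heat flow \cite{CSZ23,Tsai}. And when $\lambda_-<\lambda_+$ and either $\lambda_-=0$ or $\sigma$ is not Lipschitz, the theorems leave open the interval $\sqrt{2\pi}/\lambda_+\le\beta\le\beta_c$.

\subsubsection{General initial condition}
The coefficient in \eqref{eq:EW} depends on $u_0$ through $H(\beta^2/2\pi,\bar u)$, as in \cite{DGc}. For $u_0=1$ and $\beta$ in the range of \cite{Tao}, the two limit theorems identify $H(\beta^2/2\pi,1)$ with the constant $\E\sigma(\Xi_{1,2}(2))^2$ that appears there.

\subsection{Organization of the paper}
Section~\ref{s:pre} treats the flow \eqref{eq:flow}, constructs barriers for it, and proves the one-step estimate and the moment bound \eqref{eq:moments}. Theorems~\ref{thm:main}, \ref{thm:functional} and \ref{thm:super} are proved in Sections~\ref{s:main}, \ref{s:functional} and \ref{s:super}.

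\section{Preliminaries}\label{s:pre}
Primes denote derivatives in $b$, and $\jb b=(1+b^2)^{1/2}$.

\subsection{The decoupling flow}
In this subsection and the next, solutions, subsolutions and supersolutions refer to $\partial_qK=\frac12KK''$. We use four standard facts.

\smallskip\noindent\textbf{(F1)} For a polynomial $p$ of degree at most two,
\[
\pi[p](q,b)=\frac{p(b)}{1-\frac12p''q}
\]
is a solution while the denominator is positive. If $K$ is a solution, so are $\mu K(\mu q,b)$ and $r^{-2}K(q,rb)$ for $\mu,r>0$.

\smallskip\noindent\textbf{(F2)} Let $K$ be a positive solution on a compact rectangle, and let $\varphi$ be a smooth supersolution of any sign. Then $w=K-\varphi$ satisfies $\partial_qw\le\frac12Kw''+\frac12\varphi''w$. Hence $K\le\varphi$ if this holds on the parabolic boundary. The symmetric statement holds for smooth subsolutions.

\smallskip\noindent\textbf{(F3)} Let $J$ be a compact interval or a closed half-line. Suppose that $w\le C\jb b^2$ is continuous on $[0,Q]\times J$, is nonpositive on the parabolic boundary, and satisfies $\partial_qw\le aw''+cw$ inside, with $0\le a\le C\jb b^2$ and $|c|\le C$. Then $w\le0$. To see this, compare with $\eta e^{C'q}\jb b^4$ for a large $C'$, and let $\eta\downarrow0$.

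\smallskip\noindent\textbf{(F4)} The equation for $\log K$ is in divergence form, and is uniformly parabolic while $K$ stays between positive constants. So the theory of \cite[Chapters IV and V]{LSU} gives the following. If $J$ is compact and $f\in C^\infty(J)$ is positive and constant near each endpoint, there is a positive solution in $C^\infty([0,\infty)\times J)$ equal to $f$ on the parabolic boundary. We call it the \emph{Dirichlet solution} with data $f$. If a solution satisfies $0<c\le K\le C$ on a rectangle, each of its derivatives is bounded on compact sets away from the parabolic boundary, in terms of $c$, $C$ and these sets. For Dirichlet solutions, such local bounds hold up to the parabolic boundary, with constants that also depend on the nearby data.

\begin{lemma}\label{le:compact}
Let $f$ be positive and continuous on an open interval $I'$. Let $K_k$ be positive solutions for $q\in[0,Q]$ on intervals that exhaust $I'$. Suppose that they are locally uniformly bounded, and that $K_k(0,\cdot)\to f$ locally uniformly. Then a subsequence converges locally uniformly on $[0,Q]\times I'$ to a positive solution with initial value $f$.
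\end{lemma}
\begin{proof}
Fix $b_0\in I'$, a compact interval $J\subset I'$ with $b_0$ in its interior, and $0<\eta<f(b_0)$. Let $p^\pm=f(b_0)\pm\eta\pm\alpha(b-b_0)^2$. For large $\alpha$ and $k$ we have $p^-\le K_k(0,\cdot)\le p^+$ on $J$, and $p^-\le0<K_k\le p^+$ on $[0,Q]\times\partial J$. By (F2), $K_k\ge\pi[p^-]$ for $q\le Q$, and $K_k\le\pi[p^+]$ for $q<1/\alpha$. This gives a local positive lower bound, and equicontinuity at $q=0$. Conclude with (F4) and the Arzel\`a--Ascoli theorem.
\end{proof}

We approximate \eqref{eq:flow} from below. For large $k$, let $J_k=[1/k,k]$ if $\omega=\infty$, and $J_k=[1/k,\omega-1/k]$ otherwise. Choose a concave quadratic $p_k\le\sigma^2$ that is positive on $J_k$ and has both roots in $I$. Choose $f_k\in C^\infty(J_k)$ with $0<f_k\le\sigma^2$ and $f_k\to\sigma^2$ locally uniformly, equal near $\partial J_k$ to a constant smaller than $\min_{[0,k]\times J_k}\pi[p_k]$. From now on, $K_k$ is the Dirichlet solution with data $f_k$.

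Three properties follow from (F2). First, a positive solution of \eqref{eq:flow} on $[0,Q]$, with $Q\le k$, lies above $\pi[p_k]$ and therefore above $K_k$. Second,
\begin{equation}\label{eq:short}
\sigma^2\le a+\alpha b^2\ \text{ with }\alpha>0\quad\Longrightarrow\quad K_k\le\frac{a+\alpha b^2}{1-\alpha q}\quad\text{for }q<1/\alpha .
\end{equation}
Third, $\mu K_k(\mu q,b)\ge K_k(q,b)$ for $\mu\ge1$; this is the scaling argument of \cite{BC}. Since $\frac12K_k''=\partial_q\log K_k$, it gives
\begin{equation}\label{eq:AB}
qK_k\ \text{is nondecreasing in }q,\qquad K_k+b^2/q\ \text{is convex in }b.
\end{equation}

The next lemma spreads a bound from one point to the whole half-line. It uses the test function method for blow-up \cite{Kap}.

\begin{lemma}\label{le:growth}
Let $\omega=\infty$, $0<Q<Q_1$ and $b_0>0$. Suppose that $K_k(Q_1,b_0)$ is bounded along a subsequence. Then there is $C$ such that, for each $r\ge4b_0$ and all large $k$ in the subsequence,
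\[
K_k\le Cr^2L_r\quad\text{on }[0,Q]\times[1/k,r/2],\qquad L_r=1+\frac1r\int_{b_0/2}^r\log_+\frac{r^2}{\sigma^2(b)}\,\dd b .
\]
\end{lemma}
\begin{proof}
Write $K=K_k$. By \eqref{eq:short}, $K\le C\jb b^2$ for $q\le q_0$, with some $q_0\in(0,Q)$. With \eqref{eq:AB} this gives $K(q,b_0)\le C$ on $[0,Q_1]$.

Let $\psi=(2b/b_0-1)^2$ on $[b_0/2,b_0]$ and $\psi=(r-b)^2/(r-b_0)^2$ on $[b_0,r]$. Then $0\le\psi\le1$, and $Z=\int\psi$ lies in $[r/4,r]$. Both $\psi$ and $\psi'$ vanish at $b_0/2$ and at $r$. Away from $b_0$ we have $\psi''\ge2/r^2$, and the jump of $\psi'$ at $b_0$ is at most $5/b_0$ in size. Set
\[
F(q)=\frac1Z\int_{b_0/2}^r\psi\log\frac{K}{r^2}\,\dd b,\qquad V(q)=\frac1{Zr^2}\int_{b_0/2}^rK\,\dd b .
\]
Integration by parts and Jensen's inequality give
\[
\frac{\dd F}{\dd q}=\frac1{2Z}\int\psi K''\,\dd b\ge V-C_1\ge e^F-C_1\quad\text{on }[0,Q_1],
\]
with $C_1$ independent of $r$ and $k$. Once $e^F\ge2C_1$, this inequality persists and $e^{-F}$ decreases at rate at least $\frac12$. Hence $e^{F(q)}\le\max\{2C_1,2/(Q_1-q)\}$.

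Fix $Q_2\in(Q,Q_1)$. For large $k$ we have $F(0)\ge-CL_r$, and so $\int_0^{Q_2}V\,\dd q\le CL_r$. Since $qV(q)$ is nondecreasing, $V\le CL_r$ on $[q_0,Q]$. By the convexity in \eqref{eq:AB},
\[
K(q,r/2)\le\frac2r\int_{r/4}^{3r/4}K\,\dd b+\frac{r^2}{48q}\le Cr^2L_r\qquad\text{for }q\in[q_0,Q].
\]
The bound $K(q,r/2)\le Cr^2L_r$ also holds for $q\le q_0$. Comparison with a constant on $[0,Q]\times[1/k,r/2]$ finishes the proof.
\end{proof}

\begin{proposition}\label{pr:flow}
\begin{enumerate}
\item[(a)] For $Q<Q_c$, the $K_k$ converge locally uniformly on $[0,Q]\times I$ to the smallest positive solution $H$ of \eqref{eq:flow}.
\item[(b)] For $Q>Q_c$, we have $K_k(Q,b)\to\infty$ for every $b\in I$.
\item[(c)] If $\lambda_->0$ and $Q<Q_c$, then $H\le C\jb b^2$ on $[0,Q]\times I$.
\item[(d)] $\lambda_+^{-2}\le Q_c\le\lambda_-^{-2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:short} and Lemma~\ref{le:compact}, $Q_c\ge1/\alpha$ for every $\alpha>\lambda_+^2$. This is the lower bound in (d). In particular $Q_c=\infty$ if $\omega<\infty$.

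For $Q<Q_c$ and $k\ge Q$, the $K_k$ lie below every positive solution. By Lemma~\ref{le:compact} they have limit points, and each limit point is the smallest positive solution. This proves (a).

If $K_k(Q,b_0)$ is bounded along a subsequence, Lemmas~\ref{le:growth} and \ref{le:compact} give a positive solution on every shorter time interval. So $Q\le Q_c$, which proves (b).

If $\lambda_->0$, then $\sigma^2\ge cb^2$ for $b\ge\frac12$. Thus $L_r$, with $b_0=1$, is bounded in $r$, and (c) follows from Lemma~\ref{le:growth}.

Finally let $0<\alpha<\lambda_-^2$, and choose $a\ge\alpha$ with $\sigma^2\ge\alpha b^2-a$. If $Q_c>1/\alpha$, then (c) and (F3), used on $b\ge1$, give $H\ge\pi[\alpha b^2-a]$ for $q<1/\alpha$. For large $b$ the right side blows up as $q\uparrow1/\alpha$. This contradiction proves the upper bound in (d).
\end{proof}

\begin{remark}\label{re:rootlip}
Suppose that $\sigma'(0)>0$ exists, and that a positive solution $K$ of \eqref{eq:flow} satisfies $K\le Cb^2$ on $[0,Q]$. This holds if $\sqrt K$ is uniformly Lipschitz and vanishes at $b=0$. Lemma~\ref{le:compact}, applied to $r^{-2}K(q,rb)$ as $r\downarrow0$, gives a positive solution on $[0,Q]$ with initial value $\sigma'(0)^2b^2$. By (d), $Q\le\sigma'(0)^{-2}$.
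\end{remark}

\begin{remark}\label{re:periodic}
Let $\sigma^2(b)=b^2h(\log b)$, with $h$ smooth, positive, periodic and nonconstant. Then $H\le\pi[\lambda_+^2b^2]$. By the strong maximum principle the inequality is strict at any small $q_0>0$. The smallest solution inherits the scaling symmetry of $\sigma$, so $H/b^2$ is periodic in $\log b$. Hence $H(q_0,\cdot)\le\pi[\alpha b^2](q_0,\cdot)$ for some $\alpha<\lambda_+^2$. By (F2), $K_k\le\pi[\alpha b^2]$ for $q_0\le q<1/\alpha$. Therefore $Q_c\ge1/\alpha>\lambda_+^{-2}$.
\end{remark}

\subsection{Barriers}
From now on $Q=\beta^2/2\pi$. A \emph{test function} is a smooth $\varphi:[0,Q]\times\R\to\R$ with $|\partial_q^i\partial_b^l\varphi|\le C_{i,l}\jb b^{2-l}$ for all $i,l\ge0$.

An \emph{upper barrier} is a test function $\varphi$ such that, for $b\in\bar I$ and some $c>0$,
\[
\varphi\ge c\jb b^2,\qquad\varphi(0,\cdot)\ge\sigma^2,\qquad\partial_q\varphi\ge\tfrac12\varphi\varphi''.
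\]
A \emph{lower barrier} is a function $\Hlo=\max\{0,\varphi^{(1)},\varphi^{(2)}\}$, with $\varphi^{(i)}\in C_c^\infty([0,Q]\times I)$, that has two properties. First, $\Hlo(0,\cdot)\le\sigma^2$ on $\bar I$. Second, at each point where $\Hlo>0$, the maximum is attained by some $\varphi^{(i)}$ that satisfies $\partial_q\varphi^{(i)}=\frac12\varphi^{(i)}\partial_b^2\varphi^{(i)}$ at that point.

\begin{lemma}\label{le:lowerbarrier}
For every $\beta$ and every large $k$, there is a lower barrier $\Hlo^{(k)}$ with $\Hlo^{(k)}\ge K_k$ on $[0,Q]\times J_k$.
\end{lemma}
\begin{proof}
Let $\varphi^{(1)}$ be $\pi[p_k]$, multiplied by a cutoff that equals one near the closed interval between the roots of $p_k$. For $k\ge Q$ we have $K_k<\pi[p_k]$ on $[0,Q]\times\partial J_k$. So $K_k$ has a smooth extension $\varphi^{(2)}$, supported close to $J_k$, which is at most $\max\{0,\varphi^{(1)}\}$ outside $J_k$. These two functions have the required properties.
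\end{proof}

Weak solutions of \eqref{eq:flow} are not unique \cite{DPL}. The last step of the next proof shows that the approximations from above and from below nevertheless select the same solution.

\begin{lemma}\label{le:upperbarrier}
Under the assumptions of Theorem~\ref{thm:main}, there are upper barriers $\Hup^{(k)}$, bounded on $[0,Q]\times\bar I$ by a fixed multiple of $\jb b^2$, such that $\Hup^{(k)}(Q,b)\to H(Q,b)$ for every $b\in\bar I$.
\end{lemma}
\begin{proof}
\emph{Step 1. There is an upper barrier $\varphi$ with $\varphi(0,\cdot)\ge\sigma^2+1$.} In case (i), take $\varphi=\pi[a+\alpha b^2]$ with $\lambda_+^2<\alpha<1/Q$ and $a$ large.

In case (ii), fix $\mu>1$ and $Q_1$ with $\mu Q<Q_1<Q_c$. Since $\sigma$ is Lipschitz and $\lambda_->0$, there is $\eta\in(0,\frac12)$ such that $\sigma^2(b)\ge\mu^{-1/2}\sigma^2(r)$ whenever $r\ge\frac12$ and $|b-r|\le\eta r$. Compare $H$ with $\pi[p]$, where $p(b)=\mu^{-1/2}\sigma^2(r)(1-(b-r)^2/(\eta r)^2)$. This gives
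\[
H(q,r)\ge\frac{\mu^{-1/2}\sigma^2(r)}{1+Cq/\eta^2},\qquad r\ge\tfrac12 .
\]
So there is $q_0\in(0,Q_1-\mu Q)$ with $\mu H(q_0,r)\ge\sigma^2(r)$ for all $r\ge\frac12$. With Proposition~\ref{pr:flow}(c) we also get $cb^2\le H\le Cb^2$ on $[0,Q_1]\times[\frac12,\infty)$.

Let $\chi$ be a smooth cutoff, equal to $0$ for $b\le1$ and to $1$ for $b\ge2$. Put $\tilde H=\chi(b)\,\mu H(q_0+\mu q,b)$. By (F4), applied to $r^{-2}H(q,rb)$ for $r\ge1$, this is a test function. It is a solution for $b\ge2$. Let $\varphi=\tilde H+ae^{a'q}$ with $a'=1+\frac12\sup|\tilde H''|$. Then
\[
\partial_q\varphi-\tfrac12\varphi\varphi''\ge\partial_q\tilde H-\tfrac12\tilde H\tilde H''+a\ge a-C,
\]
so $\varphi$ has the required properties for large $a$.

\emph{Step 2. Construction of $\Hup^{(k)}$.} Choose smooth $f_k^+$ with $\sigma^2<f_k^+\le\varphi(0,\cdot)$ and $f_k^+\to\sigma^2$ locally uniformly on $\bar I$. Near each finite endpoint, take $f_k^+$ equal to a constant smaller than $\varphi_{\min}=\inf_{[0,Q]\times\bar I}\varphi$. If $\omega=\infty$, take $f_k^+=\varphi(0,\cdot)$ for large $b$.

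If $\omega<\infty$, let $\Hup^{(k)}$ be the Dirichlet solution on $\bar I$ with data $f_k^+$. It lies below $\varphi$ by (F2).

If $\omega=\infty$, consider Dirichlet solutions $K$ on $[0,N]$ whose data equal $f_k^+$ on $[0,N-1]$, are at most $f_k^+$, and are smaller than $\varphi_{\min}$ near $N$. By (F2), $K\le\varphi$. Comparison with $\pi[c_k(r^2/4-(b-r)^2)]$ for $r\ge1$, and then with a constant on $[0,1]$, gives $K\ge c_k'\jb b^2$ on $[0,N/2]$. Apply (F4) near $b=0$, and to $r^{-2}K(q,rb)$ for $1\le r\le N/4$. This gives the derivative bounds of a test function on $[0,N/4]$, uniformly in $N$. Let $\Hup^{(k)}$ be a subsequential limit as $N\to\infty$.

In both cases a smooth extension of $\Hup^{(k)}$ to $b\in\R$ is an upper barrier.

\emph{Step 3. Convergence.} At a finite endpoint, $\Hup^{(k)}=f_k^+\to0$. By Lemma~\ref{le:compact}, every subsequence of $\Hup^{(k)}$ has a limit point $H^+$, which is a positive solution of \eqref{eq:flow} with $H\le H^+\le C\jb b^2$. For each $\eta>0$, comparison with a stationary solution $\eta+\alpha b$ gives $H^+\le\eta+\alpha b$ near $b=0$. So $H^+\to0$ at $0$, uniformly in $q$. The same holds at $\omega$ if it is finite.

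Let $w(q,b)=\int_0^q(H^+-H)(r,b)\,\dd r\ge0$. Integrating $\partial_q\log(H^+/H)=\frac12(H^+-H)''$ in $q$ gives $w''=2\log(H^+/H)$. Since $1-x\le-\log x$,
\[
\partial_qw=H^+-H\le H^+\log(H^+/H)=\tfrac12H^+w''.
\]
The function $w$ vanishes on the parabolic boundary, so $w=0$ by (F3). Hence $H^+=H$.
\end{proof}

\subsection{Scales and local averages}\label{ss:scales}
Fix $T>0$ and put $\gamma=\beta/\sqrt{\log\eps^{-1}}$. Our fields are indexed by $z=(t,x)\in(-\infty,T]\times\R^2$, and we take jointly measurable versions. For $t<0$, set $\bar u(t,\cdot)=u_0$ and $\filt_t=\filt_0$. Then $\bar u$ is bounded and uniformly continuous.

Let $\zeta\le T$ be a stopping time. It equals $T$ except in Lemma~\ref{le:lower} and Section~\ref{s:super}. Define the noise coefficient $\xi$ and the \emph{intensity} $S$ by
\[
\xi(t,x)=\sigma(u^\eps(t,x))\1_{[0,\zeta]}(t),\qquad S(t,x)=\xi(t,x)\,\big(R^\eps*\xi(t,\cdot)\big)(x).
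\]
For $r\ge0$ let
\[
M_r(z)=\bar u(z)+\gamma\int_{-\infty}^{t-r}\!\int_{\R^2}G_{t-s}(x-y)\xi(s,y)\,\dd W_{\phi^\eps}(s,y).
\]
This is a continuous martingale as $r$ decreases, and $M_0=u^\eps$ on $\{0\le t\le\zeta\}$. If $\zeta=T$, then $M_r\in\bar I$, because it is a conditional expectation of $M_0$. Let $\Gamma[r,r']$ be the quadratic variation of $M$ over $[r,r']$.

For an integer $n\ge2$ and $0\le j\le n-1$, put
\[
\delta=Q/n,\qquad q_j=j\delta,\qquad\ell_j=\eps^{2(1-j/n)},\qquad B_j=[0,\ell_j]\times[-\sqrt{\ell_j},\sqrt{\ell_j}]^2 .
\]
Then $\gamma^2\log(\ell_j/\ell_{j-1})=4\pi\delta$. Write $cB_j=\{ch:h\in B_j\}$, and fix $C_0\ge2$ with $\operatorname{supp}R\subset[-C_0,C_0]^2$.

Let $\tau_hf(z)=f(z-h)$. A measure $\nu$ on $[0,\infty)\times\R^2$ acts by $\nu f=\int\tau_hf\,\nu(\dd h)$. Let $\Pi_j$ be the uniform probability measure on $B_j$. The fields that we follow are
\[
Y_j=M_{\ell_j},\qquad A_0=S,\qquad A_j=\Pi_jA_{j-1},\qquad\Gamma_j=\Gamma[\ell_{j-1},\ell_j].
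\]
Thus $A_j$ is a pathwise average of $S$ over the recent past, at time scale $\ell_j$. We will show that it is close to $H(q_j,Y_j)$.

The symbol $\|\cdot\|$ stands for either of the norms
\[
\|f\|_\theta=\sup_z\big(\E|f(z)|^\theta\big)^{1/\theta}\quad(\theta\ge2),\qquad\|f\|_*=\int e^{-|t|-|x|}\,\E|f(z)|\,\dd z .
\]
Both satisfy $\|fg\|\le\|f^2\|^{1/2}\|g^2\|^{1/2}$, and $\|\tau_{(s,y)}f\|\le e^{s+|y|}\|f\|$ for $s\ge0$. The Burkholder--Davis--Gundy (BDG) inequality holds in both, since it holds at each $z$. Set
\[
m=1+\|S\|<\infty .
\]

All statements below are for $n$ large, and for $\eps$ small depending on $n$. Constants $C$ may depend on the data of \eqref{eq:she}, on $T$, on the norm and on the test functions involved, but not on $\eps$, $n$, $j$ or $\zeta$. The term $o(1)$ is deterministic, does not depend on $\zeta$, and tends to zero as $\eps\to0$ with $n$ fixed. We write $f\approx f'$ if $\|f-f'\|\le o(1)m$.

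We need two elementary estimates. For a deterministic $f$ on $\R^2$, let
\[
\mathcal B_s[f]=\iint f(y)f(y')R^\eps(y-y')\xi(s,y)\xi(s,y')\,\dd y\,\dd y'.
\]
Since $R^\eps$ is even, $R^\eps,\xi\ge0$, and $2ab=a^2+b^2-(a-b)^2$,
\begin{equation}\label{eq:form}
0\le\int f(y)^2S(s,y)\,\dd y-\mathcal B_s[f]\le\int\sup_{y'-y\in\operatorname{supp}R^\eps}|f(y)-f(y')|^2\,S(s,y)\,\dd y .
\end{equation}
Next let $P_\ell(\rho,y)=G_\rho(y)\1_{\{\rho\ge\ell\}}$. For $\ell=\ell_j$ and $h\in C_0B_j$,
\begin{equation}\label{eq:heat}
|\tau_hP_\ell-P_\ell|(\rho,y)\le C\sqrt{\ell/\rho}\;G_{4\rho}(y)\1_{\{\rho\ge\ell\}}.
\end{equation}
For $\rho\le2C_0\ell$, bound the two terms separately. For larger $\rho$, use the mean value theorem with $\sqrt\rho\,|\nabla G_\rho|+\rho|\partial_\rho G_\rho|\le CG_{2\rho}$.

We also use $G_\rho^2=G_{\rho/2}/(4\pi\rho)$. Since $\xi$ vanishes at negative times, only lags $\rho\le T$ contribute to the integrals below.

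\begin{lemma}\label{le:basic}
\begin{enumerate}
\item[(a)] $\|\Gamma[r,r']\|\le C\gamma^2\log(r'/r)\,m$ for $\eps^2\le r\le r'\le T$. In particular $\|\Gamma_j\|+\|(Y_{n-1}-\bar u)^2\|\le C\delta m$.
\item[(b)] $\|\sup_{r\ge0}\jb{M_r}^2\|\le Cm$ and $(M_0-Y_0)^2\approx0$.
\item[(c)] $(\tau_hY_j-Y_j)^2\approx0$, uniformly in $h\in C_0B_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Gamma[r,r'](z)=\gamma^2\int_r^{r'}\mathcal B_{t-\rho}[G_\rho(x-\cdot)]\,\dd\rho$. So (a) follows from the first inequality in \eqref{eq:form} and BDG.

By (a) and BDG, $\|\sup_{r\ge\eps^2}\jb{M_r}^2\|\le Cm$. For $\rho\le\eps^2$ we use $R^\eps\le C\eps^{-2}$ and Jensen's inequality:
\[
\mathcal B_{t-\rho}[G_\rho(x-\cdot)]\le C\eps^{-2}\,G_\rho*\xi^2(t-\rho,\cdot)(x).
\]
Thus $\|\Gamma[0,\eps^2]\|\le C\gamma^2\|\xi^2\|$. Since $\xi^2\le C\jb{M_0}^2$, we get $\|\xi^2\|\le Cm+C\gamma^2\|\xi^2\|$. Hence $\|\xi^2\|\le Cm$, and (b) follows.

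The difference $\tau_hY_j-Y_j$ is $\tau_h\bar u-\bar u=o(1)$ plus a stochastic integral with kernel $\gamma(\tau_hP_{\ell_j}-P_{\ell_j})$. By \eqref{eq:form} and \eqref{eq:heat}, the quadratic variation of this integral has norm at most $C\gamma^2m\int_{\ell_j}^\infty\ell_j\rho^{-2}\,\dd\rho=C\gamma^2m$. This proves (c).
\end{proof}

\begin{lemma}\label{le:kernel}
For $1\le j\le n-1$ there is a probability measure $\Lambda_j$ on $B_j$ such that
\[
\Gamma_j\approx\delta\Lambda_jA_{j-1},\qquad\|\Pi_j\Lambda_jf-\Pi_jf\|\le o(1)\|f\|\quad\text{for all }f .
\]
\end{lemma}
\begin{proof}
Let $\nu_j$ be the measure with density $\delta^{-1}\gamma^2(P_{\ell_{j-1}}^2-P_{\ell_j}^2)$. It has mass one. By \eqref{eq:form}, and by \eqref{eq:heat} with $\ell=\eps^2$, we have $\|\Gamma_j-\delta\nu_jS\|\le C\gamma^2m$.

Write $A_{j-1}=\Pi_{<j}S$, where $\Pi_{<j}$ is a probability measure on $2B_{j-1}$. For $h\in2B_{j-1}$ and $\ell\in\{\ell_{j-1},\ell_j\}$, \eqref{eq:heat} gives $\int|\tau_hP_\ell^2-P_\ell^2|\le C$. So $\nu_j*\Pi_{<j}$ and $\nu_j$ differ by at most $C\gamma^2/\delta$ in total variation.

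The set $\{\rho>\gamma^3\ell_j\}$ has $\nu_j$-mass $3\gamma^2\log(1/\gamma)/(4\pi\delta)=o(1)$. Given $\rho\le\gamma^3\ell_j$, the event $|y|>\gamma\sqrt{\ell_j}$ has probability at most $\gamma$. Hence $\nu_j(\gamma B_j)\to1$. Let $\Lambda_j$ be $\nu_j$ conditioned on $\gamma B_j$. Then both $\Lambda_j*\Pi_{<j}-\nu_j$ and $\Pi_j*\Lambda_j-\Pi_j$ are $o(1)$ in total variation.

All these probability measures give a bounded integral to $e^{2\rho+2|y|}$. By the Cauchy--Schwarz inequality, the two differences have operator norm $o(1)$ for $\|\cdot\|$.
\end{proof}

\subsection{Passing from one scale to the next}
For a function $\varphi(q,b)$, write $\varphi_j$, $\dot\varphi_j$ and $\varphi_j''$ for the values of $\varphi$, $\partial_q\varphi$ and $\varphi''$ at $(q_j,Y_j)$.

\begin{proposition}\label{pr:step}
Let $\varphi$ be a test function, compactly supported if the norm is $\|\cdot\|_*$. Fix $\kappa\ge1$ and put $E_j=(A_j-\kappa\jb{Y_j}^2)_+$. Then for $1\le j\le n-1$,
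\[
\Big|\Pi_j\varphi_{j-1}-\varphi_j-\delta\big(\tfrac12\varphi_j''A_j-\dot\varphi_j\big)\Big|\le C\delta\,\Pi_jE_{j-1}+\mathcal R_j,\qquad\|\mathcal R_j\|\le C\delta^{3/2}m,
\]
where $C$ may depend on $\kappa$.
\end{proposition}
\begin{proof}
For $h\in2B_j$ let
\[
N_h=\sup_{\ell_{j-1}\le r\le\ell_j}|\tau_hM_r-Y_j|,\qquad w_h=\min\{1,N_h/\jb{Y_j}\}.
\]
By BDG and Lemma~\ref{le:basic}, $\|N_h^2\|\le C\delta m$. Let $\psi=\varphi(q_j,\cdot)$, and let $\mathcal N(z)$ be the It\^o integral of $\psi'(M_r(z))$ against $M_r(z)$ as $r$ decreases from $\ell_j$ to $\ell_{j-1}$.

For $h\in B_j$, Taylor's formula in $q$ gives
\begin{equation}\label{eq:taylor}
\tau_h\varphi_{j-1}=\psi(\tau_hY_{j-1})-\delta\dot\varphi_j+O\big(\delta^2\jb{\tau_hY_{j-1}}^2+\delta N_h(\jb{Y_j}+N_h)\big).
\end{equation}
The error has norm at most $C\delta^{3/2}m$. The bounds on $\psi''$ and $\psi'''$ imply $|\psi''(b_1)-\psi''(b_2)|\le C\min\{1,|b_1-b_2|/\jb{b_2}\}$. So It\^o's formula gives
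\begin{equation}\label{eq:ito}
\psi(\tau_hY_{j-1})=\psi(\tau_hY_j)+\tfrac12\varphi_j''\,\tau_h\Gamma_j+O(w_h\,\tau_h\Gamma_j)+\tau_h\mathcal N .
\end{equation}
We average the four terms on the right over $h\in B_j$.

\emph{The first two terms.} By Lemma~\ref{le:basic}(b,c), $\psi(\tau_hY_j)\approx\varphi_j$ uniformly in $h$. By Lemma~\ref{le:kernel}, $\Pi_j\Gamma_j\approx\delta\Pi_j\Lambda_jA_{j-1}\approx\delta A_j$. Also $\varphi''$ is bounded.

\emph{The third term.} Since $w_h\le1$, we may replace $\Gamma_j$ by $\delta\Lambda_jA_{j-1}$. For $h'\in B_j$,
\[
\tau_{h+h'}A_{j-1}\le\tau_{h+h'}E_{j-1}+2\kappa\jb{Y_j}^2+2\kappa N_{h+h'}^2 .
\]
Therefore
\[
w_h\,\tau_h\Lambda_jA_{j-1}\le\tau_h\Lambda_jE_{j-1}+2\kappa N_h\jb{Y_j}+2\kappa\int N_{h+h'}^2\,\Lambda_j(\dd h').
\]
The last two terms have norm at most $C\sqrt\delta\,m$. The first averages to $\Pi_j\Lambda_jE_{j-1}\approx\Pi_jE_{j-1}$, because $0\le E_{j-1}\le A_{j-1}$.

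\emph{The martingale term.} We show that $\Pi_j\mathcal N\approx0$. Let $L=\lceil1/\gamma\rceil$. Split $\mathcal N=\mathcal N_1+\mathcal N_2$, where $\mathcal N_1$ is the integral over $r\in[\ell_j/L,\ell_j]$. By BDG and Lemma~\ref{le:basic},
\[
\|\mathcal N_1\|\le C\big\|\sup_r\jb{M_r}^2\big\|^{1/2}\,\|\Gamma[\ell_j/L,\ell_j]\|^{1/2}\le C\gamma\sqrt{\log L}\;m=o(1)m .
\]
In the same way $\|\mathcal N_2\|\le Cm$.

The variable $\mathcal N_2(t,x)$ is $\filt_t$-measurable, and has conditional mean zero given $\filt_{t-\ell_j/L}$. So for fixed $z$ and $(s,y)$, the variables
\[
d_i=\mathcal N_2(t-s-i\ell_j/L,\,x-y),\qquad i=L-1,\dots,0,
\]
are martingale differences. Moreover $\Pi_j\mathcal N_2(z)$ is the average of $L^{-1}\sum_id_i$ over $(s,y)\in B_j$ with $s\le\ell_j/L$.

For the norm $\|\cdot\|_\theta$, the inequalities of Burkholder and Minkowski give $\|\Pi_j\mathcal N_2\|_\theta\le CL^{-1/2}\|\mathcal N_2\|_\theta$. For the norm $\|\cdot\|_*$, the function $\psi'$ is bounded, so $\|\mathcal N_2^2\|_*\le Cm$. Orthogonality of the $d_i$ then gives $\|(\Pi_j\mathcal N_2)^2\|_*\le Cm/L$. In both cases $\Pi_j\mathcal N_2\approx0$.

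Inserting these estimates in \eqref{eq:taylor} and \eqref{eq:ito} proves the claim, since $o(1)\le\delta^{3/2}$ for small $\eps$.
\end{proof}

\subsection{Moment bounds}
\begin{lemma}\label{le:moments}
Let $\zeta=T$ and $\theta\ge2$, and let $\varphi$ be an upper barrier. Then $\|S\|_\theta+\|\jb{M_0}^2\|_\theta\le C$ for all small $\eps$, and
\[
\max_{j\le n-1}\|(A_j-\varphi_j)_+\|_\theta\le C\sqrt\delta .
\]
\end{lemma}
\begin{proof}
Use the norm $\|\cdot\|_\theta$. Let $D_j=(A_j-\varphi_j)_+$, and choose $\kappa$ with $\varphi\le\kappa\jb b^2$. Then $E_j\le D_j$.

We first check that $D_0\approx0$. For $t<0$ we have $D_0=0$. For $t\ge0$, the inequality $S\le\frac12(\xi^2+R^\eps*\xi^2)$ bounds $S$ by an average of $\varphi(0,\tau_hM_0)$ over $h\in C_0B_0$. By Lemma~\ref{le:basic}(b,c), $\varphi(0,\tau_hM_0)\approx\varphi_0$ uniformly in such $h$.

For $j\ge1$ we have $A_j-\varphi_j=\Pi_j(A_{j-1}-\varphi_{j-1})+(\Pi_j\varphi_{j-1}-\varphi_j)$. Proposition~\ref{pr:step} and the inequality $\dot\varphi_j\ge\frac12\varphi_j\varphi_j''$ give
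\[
A_j-\varphi_j\le(1+C\delta)\Pi_jD_{j-1}+\tfrac12\delta\varphi_j''(A_j-\varphi_j)+\mathcal R_j .
\]
Since $\varphi''$ is bounded, $(1-C\delta)D_j\le(1+C\delta)\Pi_jD_{j-1}+\mathcal R_j$. Iterating at most $n=Q/\delta$ times, we get
\begin{equation}\label{eq:Dbound}
\|D_j\|\le C\sqrt\delta\,m\qquad\text{for all }j\le n-1 .
\end{equation}

It remains to bound $m$. Let $y_j=\|\jb{Y_j}^2\|$, so that $\|A_j\|\le\kappa y_j+C\sqrt\delta\,m$. By Lemma~\ref{le:kernel}, $\|\Gamma_j\|\le C\delta(y_{j-1}+\sqrt\delta\,m)$. By BDG and Lemma~\ref{le:basic}(a),
\[
y_i\le C+C\delta m+C\sum_{j=i+1}^{n-1}\|\Gamma_j\|\le C+C\sqrt\delta\,m+C\delta\sum_{j=i}^{n-2}y_j .
\]
The discrete Gr\"onwall inequality gives $y_0\le C+C\sqrt\delta\,m$. Hence
\[
m=1+\|A_0\|\le C+C\sqrt\delta\,m .
\]
Here $C$ does not depend on $n$, and $m$ is finite and does not depend on $n$. Fixing one large $n$, we get $m\le2C$ for all small $\eps$. The lemma now follows from \eqref{eq:Dbound} and Lemma~\ref{le:basic}(b).
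\end{proof}

Lemmas~\ref{le:upperbarrier} and \ref{le:moments} prove \eqref{eq:moments}.

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}
The theorem reduces to the following two lemmas. The second holds for every $\beta$.

\begin{lemma}\label{le:upper}
If $\zeta=T$ and $\varphi$ is an upper barrier, then $\|(A_{n-1}-\varphi(Q,\bar u))_+\|_*\le C\sqrt\delta$.
\end{lemma}

\begin{lemma}\label{le:lower}
For any stopping time $\zeta\le T$ and any lower barrier $\Hlo$,
\[
\big\|\1_{[0,\zeta]}(t)\,(\Hlo(Q,\bar u)-A_{n-1})_+\big\|_*\le C\sqrt\delta\,(1+\|S\|_*).
\]
\end{lemma}

We first deduce the theorem. Take $\zeta=T$. By Lemma~\ref{le:moments}, $\sup_z\E S(z)^2\le C$. Apply the two lemmas to $\Hup^{(k)}$ and $\Hlo^{(k)}$, and let $\eps\to0$, then $n\to\infty$, then $k\to\infty$. By Proposition~\ref{pr:flow}(a), Lemmas~\ref{le:lowerbarrier} and \ref{le:upperbarrier}, and dominated convergence,
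\begin{equation}\label{eq:Aconv}
\lim_{n\to\infty}\limsup_{\eps\to0}\big\|\1_{[0,T]}(t)\,(A_{n-1}-H(Q,\bar u))\big\|_*=0 .
\end{equation}

Let $\Psi$ be bounded, integrable and supported in $[0,T]\times\R^2$. The field $A_{n-1}$ is an average of shifts of $S$ by $h\in2B_{n-1}$, and these shifts tend to zero. Continuity of translations in $L^1$ gives $\E|\int\Psi(A_{n-1}-S)\,\dd z|\to0$ as $\eps\to0$. Now use \eqref{eq:Aconv} on a large compact set, and the bound on $\E S$ outside it. We obtain
\begin{equation}\label{eq:LLN}
\int\Psi S\,\dd z\to\int\Psi\,H(Q,\bar u)\,\dd z\qquad\text{in }L^1(\Prob).
\end{equation}

Let $F_{t,g}(s,y)=\1_{[0,t]}(s)\,G_{t-s}*g(y)$. By \eqref{eq:mild} and the stochastic Fubini theorem, $\bX^{\eps,t}(g)=\beta\int F_{t,g}\,\xi\,\dd W_{\phi^\eps}$ for $t\le T$. Let $F$ be any finite linear combination of functions $F_{t,g}$, and consider the continuous martingale
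\[
\mathcal M^\eps_t=\beta\int_0^t\!\int_{\R^2}F\xi\,\dd W_{\phi^\eps}.
\]
The functions $F(s,\cdot)$ are bounded in the Schwartz space. So by \eqref{eq:form} and \eqref{eq:LLN},
\[
[\mathcal M^\eps]_T=\beta^2\int_0^T\mathcal B_s[F(s,\cdot)]\,\dd s\to v_F:=\beta^2\int F^2H(Q,\bar u)\,\dd z\qquad\text{in }L^1(\Prob).
\]
By the Dambis--Dubins--Schwarz theorem, $\mathcal M^\eps_T$ is a Brownian motion evaluated at time $[\mathcal M^\eps]_T$. Hence
\begin{equation}\label{eq:CLT}
\mathcal M_T^\eps\to N(0,v_F)\qquad\text{in law}.
\end{equation}
For $F=F_{T,g}$, the number $v_F$ is the variance of $\bX^T(g)$. This proves the theorem, given the two lemmas.

\begin{proof}[Proof of Lemma~\ref{le:upper}]
We have
\[
|\varphi_{n-1}-\varphi(Q,\bar u)|\le C\delta\jb{Y_{n-1}}^2+C\jb{Y_{n-1}}\,|Y_{n-1}-\bar u| .
\]
By Lemmas~\ref{le:basic} and \ref{le:moments} with $\theta=2$, the right side has $\|\cdot\|_2$-norm at most $C\sqrt\delta$. The claim follows from Lemma~\ref{le:moments} and $\|f\|_*\le C\|f\|_2$.
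\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:lower}]
Use the norm $\|\cdot\|_*$ and take $\kappa=1+\sup\Hlo$. Let $s_0=0$, $s_j=\ell_1+\dots+\ell_j$, and
\[
D_j=\1_{[s_j,\zeta]}(t)\,(\Hlo_j-A_j)_+ .
\]

The function $\varsigma=\Hlo(0,\cdot)^{1/2}$ is bounded and $\frac12$-H\"older, and $\varsigma\le\sigma$ on $\bar I$. On $\{0\le t\le\zeta\}$ we therefore have $S\ge\varsigma(M_0)\,R^\eps*\varsigma(M_0)$. So $D_0$ is at most $C$ times an average of $|\tau_hM_0-Y_0|^{1/2}$ over $h\in C_0B_0$. By Lemma~\ref{le:basic}(b,c), $D_0\approx0$.

Let $j\ge1$. Apply Proposition~\ref{pr:step} to both $\varphi^{(1)}$ and $\varphi^{(2)}$, and let $\mathcal R_j$ be the sum of the two remainders. Suppose that $D_j(z)>0$. Then $\Hlo_j>0$, so one of the two functions, call it $\varphi$, satisfies $\varphi_j=\Hlo_j$ and $\dot\varphi_j=\frac12\varphi_j\varphi_j''$ at $z$. Since $\varphi\le\Hlo$ everywhere,
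\[
\Hlo_j-A_j\le\Pi_j\big(\Hlo_{j-1}-A_{j-1}+C\delta E_{j-1}\big)+\tfrac12\delta\varphi_j''(\Hlo_j-A_j)+\mathcal R_j .
\]
Take $n$ so large that $C\delta\le1$. Where $E_{j-1}>0$, the expression in the first bracket is at most $\Hlo_{j-1}-\kappa\le0$. So it is everywhere at most $(\Hlo_{j-1}-A_{j-1})_+$. Also, $\Pi_j$ samples only times in $[t-\ell_j,t]\subset[s_{j-1},\zeta]$. Thus
\[
(1-C\delta)D_j\le\Pi_jD_{j-1}+\mathcal R_j,
\]
and this is trivially true where $D_j=0$. Iterating gives $\|D_{n-1}\|_*\le C\sqrt\delta\,m$.

Finally, $\Hlo$ is bounded and Lipschitz, and $s_{n-1}\to0$. By Lemma~\ref{le:basic}(a), $\|\Hlo_{n-1}-\Hlo(Q,\bar u)\|_*\le C\sqrt\delta\,m$. The claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:functional}}\label{s:functional}
The finite-dimensional distributions converge by \eqref{eq:CLT} and the Cram\'er--Wold device. For tightness we argue as in \cite[Section 4]{Tao}. Let $0\le s<t\le T$. By BDG, \eqref{eq:form}, Minkowski's inequality and the bound $\sup_z\E S(z)^2\le C$,
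\[
\big(\E|\bX^{\eps,t}(g)-\bX^{\eps,s}(g)|^4\big)^{1/2}\le C\int(F_{t,g}-F_{s,g})^2\,\dd z .
\]
The last integral is at most
\[
(t-s)\|g\|_{L^2}^2+T\|G_{t-s}*g-g\|_{L^2}^2\le C(t-s).
\]
Since $\bX^{\eps,0}(g)=0$, Kolmogorov's criterion gives tightness in $C([0,T])$. \qed

\section{Proof of Theorem~\ref{thm:super}}\label{s:super}
Here $Q>Q_c$, so $\omega=\infty$. Also $\bar u(t,x)>0$ for $t>0$. Let $S^\circ$ be the intensity without stopping, and put
\[
Z^\eps_t=\int_0^t\!\int_{\R^2}e^{-s-|x|}S^\circ(s,x)\,\dd x\,\dd s .
\]
We claim that $Z_T^\eps\to\infty$ in probability.

Fix $a>0$ and let $\zeta=T\wedge\inf\{t:Z_t^\eps\ge a\}$. The stopped intensity satisfies $\|S\|_*\le a$, and so $\|A_{n-1}\|_*\le2a$ for small $\eps$. On $\{Z_T^\eps<a\}$ we have $\zeta=T$. Lemma~\ref{le:lower}, applied to $\Hlo^{(k)}$, gives
\[
\Prob(Z_T^\eps<a)\int_0^T\!\!\int_{\R^2}e^{-t-|x|}\,\Hlo^{(k)}(Q,\bar u(t,x))\,\dd x\,\dd t\le2a+C_k\sqrt\delta\,(1+a).
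\]
Let $\eps\to0$ and then $n\to\infty$. As $k\to\infty$ the integral diverges, by Proposition~\ref{pr:flow}(b), Lemma~\ref{le:lowerbarrier} and Fatou's lemma. Hence $\Prob(Z_T^\eps<a)\to0$, which proves the claim.

By the weak form of \eqref{eq:she},
\[
\mathcal M^\eps_t:=\bX^{\eps,t}(g_0)-\frac12\int_0^t\bX^{\eps,s}(\Delta g_0)\,\dd s=\beta\int_0^t\!\int_{\R^2}g_0\,\sigma(u^\eps)\,\dd W_{\phi^\eps}.
\]
Since $g_0(y)g_0(y')\ge ce^{-|y|}$ for $|y-y'|\le1$, we have $[\mathcal M^\eps]_T\ge cZ_T^\eps$. By the Dambis--Dubins--Schwarz theorem, $\sup_{t\le T}|\mathcal M^\eps_t|\to\infty$ in probability. This is the first assertion.

Now let $\sigma$ be Lipschitz and $u_0$ constant, so that $u^\eps$ is stationary in space. Let $g\ne0$ and $F=F_{T,g}$. The It\^o isometry gives
\[
\mathrm{Var}\,\bX^{\eps,T}(g)=\beta^2\int_0^T\!\!\int_{\R^2}R^\eps(y)\,\E\big[\sigma(u^\eps(s,0))\sigma(u^\eps(s,y))\big]\,\Phi_s(y)\,\dd y\,\dd s,
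\]
where $\Phi_s(y)=\int F(s,x)F(s,x+y)\,\dd x$. On the support of $R^\eps$ we have $\Phi_s\ge\|G_T*g\|_{L^2}^2-C\eps^2\ge c>0$, uniformly in $s\le T$. Therefore
\[
\mathrm{Var}\,\bX^{\eps,T}(g)\ge c\int_0^T\E S^\circ(s,0)\,\dd s\ge c'\,\E Z_T^\eps\to\infty .\qed
\]

\end{document}
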